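\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\BIS}{\#{\rm BIS}}
\newcommand{\SAT}{\#{\sc Sat}}
\newcommand{\Spin}{{\sc Bi-2-Spin}$(\beta,\gamma,\lambda,\Delta)$}
\newcommand{\TreeD}{\mathbb{T}_\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A First-Moment Proof of \BIS-Hardness for 2-Spin Systems\\ in the Tree Non-Uniqueness Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Galanis, Goldberg, Guo, Jerrum, \v{S}tefankovi\v{c} and Vigoda proved that antiferromagnetic
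2-spin systems on bounded-degree bipartite graphs are \BIS-equivalent throughout the tree
non-uniqueness region, with the exception of the zero-field Ising model. We give a short proof of
their theorem that includes a complete analysis of the gadget. The gadget is a random regular
bipartite graph with a few random edges deleted. The analysis needs no second moment, no small
subgraph conditioning and no reconstruction estimates. It rests on a first moment in one variable
and on the inequalities of FKG and Hoeffding.
\end{abstract}

\section{Introduction}

Under approximation-preserving reductions (AP-reductions), many counting problems fall into one of
three groups~\cite{DGGJ04}. Some have a fully polynomial randomized approximation scheme (FPRAS),
some are as hard as \SAT, and some are equivalent to \BIS, the problem of counting the independent
sets of a bipartite graph. The third group is conjectured to lie strictly between the other two.
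It contains, for example, the ferromagnetic Ising model with local fields~\cite{GJ07}.

This paper concerns the 2-spin systems in the third group. Such a system has edge parameters
$\beta,\gamma\geq 0$ and an external field $\lambda>0$. On a graph $G=(V,E)$, it gives a configuration
$\sigma\colon V\to\{0,1\}$ the weight
\[
w(\sigma)=\prod_{v\in V}\lambda^{\sigma(v)}\prod_{uv\in E}M_{\sigma(u)\sigma(v)},
\qquad\text{where}\quad
M=\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix}=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix}.
\]
The \emph{partition function} is $Z_G=\sum_\sigma w(\sigma)$, and the \emph{Gibbs distribution} is
$\Pr_G(\sigma)=w(\sigma)/Z_G$. The system is \emph{antiferromagnetic} if $\beta\gamma<1$. The hard-core
model is the case $(\beta,\gamma)=(1,0)$, and the Ising model is the case $\beta=\gamma$. Throughout,
$\beta$ and $\gamma$ are not both zero.\footnote{If $\beta=\gamma=0$, only proper 2-colorings have
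positive weight and $Z_G$ is trivial to compute. This case is implicitly excluded in \cite{CGG16}
as well. We do allow one of $\beta,\gamma$ to be zero.}

For antiferromagnetic systems on $\Delta$-regular graphs, the complexity of approximating $Z_G$ is
governed by whether the infinite $\Delta$-regular tree $\TreeD$ has a unique Gibbs measure. There are
efficient algorithms in the interior of the uniqueness region~\cite{Wei06,SST14,LLY13}, and the
problem is NP-hard in the non-uniqueness region~\cite{Sly10,SS14,GSV16}. The hardness proofs use a
type of gadget introduced by Sly~\cite{Sly10}. It has two phases, and given the phase, the spins of
its many terminals are almost independent. Cai et al.~\cite{CGG16} call this property
\emph{nearly-independent phase-correlated spins} (Definition~\ref{def:gadget} below). Their main
technical theorem turns it into hardness on bipartite graphs.

\begin{theorem}\label{thm:tech}
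Let $\Delta\geq 3$ and $\beta\gamma\neq 1$, and suppose that $\beta\neq\gamma$ or $\lambda\neq1$. If
$(\beta,\gamma,\lambda,\Delta)$ supports nearly-independent phase-correlated spins, then approximating
$Z_G$ on bipartite graphs of maximum degree $\Delta$ is \BIS-hard.
\end{theorem}

In place of ``$\beta\neq\gamma$ or $\lambda\neq 1$'', \cite[Theorem~1]{CGG16} assumes \emph{unary
symmetry breaking}, which requires a graph with a vertex whose marginal differs from
$\lambda/(1+\lambda)$. No such graph exists when $\beta=\gamma$ and $\lambda=1$, so
Theorem~\ref{thm:tech} contains their statement. The main result of Cai et al.\ is the following.

\begin{theorem}[{\cite[Theorem 2]{CGG16}}]\label{thm:main}
Let $\Delta\geq 3$ and $\beta\gamma<1$, and suppose that $\beta\neq\gamma$ or $\lambda\neq1$. If
$(\beta,\gamma,\lambda)$ lies in the non-uniqueness region of $\TreeD$, then approximating $Z_G$ on
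bipartite graphs of maximum degree $\Delta$ is \BIS-equivalent under AP-reductions.
\end{theorem}

In the excluded case, flipping the spins on one side gives a ferromagnetic Ising model, which has an
FPRAS~\cite{JS93}.

The difficult part of Theorem~\ref{thm:main} is the gadget. The reduction needs $t$ terminals and
relative error $\eps$ from a graph of size polynomial in $t$ and $1/\eps$. In \cite{CGG16} this graph
is Sly's: a random bipartite graph with trees attached. Its analysis is imported
from~\cite{Sly10,GSV16}, and involves sharp asymptotics of two moments, small subgraph conditioning
and a quantitative non-reconstruction estimate. That analysis assumes a condition on the maximizer of
the second moment, which is then checked using the matrix-norm theory of~\cite{GSV15}. We know of no
other proof of Theorem~\ref{thm:main}.

We prove both theorems without any of these results. Our gadget is a random $\Delta$-regular bipartite
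graph with $t$ random edges deleted, and the analysis has three steps.
\begin{enumerate}
\item The first moment bounds the weight of the configurations with a given density of $1$'s on one
side. The FKG inequality gives a lower bound with the same exponent for \emph{every} regular
bipartite graph. Hence the density concentrates at two values $p^-<p^+$, and each has
inverse-polynomial probability.
\item The values $p^-$ and $p^+$ are also the smallest and largest marginals that a distant boundary
condition can induce on a tree. An average can be near the end of its range only if most of its
terms are. So in a typical configuration, almost every edge sees an almost extremal boundary
condition.
\item Given these boundary conditions, the endpoints of distant deleted edges are exactly independent.
Since the edges are random, the errors from step~2 add up to very little.
\end{enumerate}
We also shorten the reduction. It goes directly from \BIS, without an intermediate problem, and breaks
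the symmetry using single vertices of degree at most three.

Several of the ideas come from earlier work. The first moment on random bipartite graphs and its
connection to the tree recursion go back to \cite{DFJ02,MWW09}; see also \cite{GSV15}. The lower
bound in step~1 is a case of Ruozzi's theorem on the Bethe approximation~\cite{Ruo12}. We include a
short proof, adapted from the capacity argument of Straszak and Vishnoi~\cite{SV17}, which builds on
ideas of Gurvits. Galanis and \v{S}tefankovi\v{c}~\cite{GS26} recently applied Ruozzi's theorem, with
tilted activities, to the phases of the hard-core model on random regular bipartite graphs. Their aim
is sampling, but their use of the bound is close to step~1.

Two earlier gadget analyses also avoid the second moment. Sly and Sun~\cite{SS14} create terminals by
deleting edges and, following \cite{MMS12}, exploit the extremality of the two tree measures. We
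borrow both ideas. Their argument is a limit theorem without a rate, and yields gadgets of constant
size. Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda~\cite{GGH26} combine a first moment with randomly
chosen terminals to prove NP-hardness for colorings of bipartite graphs, and step~3 uses randomness in
the same spirit. Their gadgets also have constant size, and their phases are balanced by the symmetry
of the colors. Both of these reductions tolerate an exponential error in the partition function,
which an AP-reduction from \BIS\ cannot. What we add is the quantitative argument in steps~2 and~3,
which passes from a single density to a pointwise estimate for polynomially many terminals. Our
reduction reuses three devices of \cite{CGG16}: two-edge links, paths of length three to encode
edges, and pairs of gadgets to cancel the imbalance between the phases.

Section~\ref{sec:prelim} recalls AP-reductions and lists the standard facts that we use.
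Section~\ref{sec:key} defines the gadget and states the two main lemmas. Section~\ref{sec:reduction}
derives both theorems from these lemmas, which are proved in Sections~\ref{sec:sym}
and~\ref{sec:gadget}.

\section{AP-Reductions and Standard Tools}\label{sec:prelim}

A \emph{randomized approximation scheme} for a function $f$ takes an instance $x$ and an accuracy
$\eps\in(0,1)$, and with probability at least $3/4$ returns $f(x)$ to within a factor $e^{\pm\eps}$. By
taking medians, $3/4$ can be replaced by any constant in $(1/2,1)$. An \emph{AP-reduction} from $f$ to
$g$ is such a scheme for $f$ that uses a scheme for $g$ as an oracle. Its running time and the inverse
accuracies of its oracle calls must be polynomial in $|x|$ and $1/\eps$~\cite{DGGJ04}. We compare two
problems.

\medskip
\noindent{\bf Name.} \BIS.\\
{\bf Instance.} A bipartite graph $B$.\\
{\bf Output.} The number $I(B)$ of independent sets of $B$.

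\medskip
\noindent{\bf Name.} \Spin.\\
{\bf Instance.} A simple bipartite graph $G$ of maximum degree at most $\Delta$.\\
{\bf Output.} The partition function $Z_G$.

\medskip
As in \cite{CGG16}, the parameters are fixed, efficiently approximable reals. Implicit constants may
depend on them. We write $X=(1\pm\eta)^kX'$ for $(1-\eta)^kX'\leq X\leq(1+\eta)^kX'$. We use the following
three facts.

\begin{itemize}
\item \emph{The FKG inequality}~\cite{FKG71}. A function $F\colon\{0,1\}^S\to(0,\infty)$ is
\emph{log-supermodular} if $F(\xi\vee\xi')F(\xi\wedge\xi')\geq F(\xi)F(\xi')$ for all $\xi,\xi'$. In that
case any two coordinates are non-negatively correlated under the distribution proportional to $F$.
\item \emph{Hoeffding's inequality}~\cite{Hoe63}. A sum of at most $N$ independent $\{0,1\}$-valued
random variables deviates from its mean by $s$ or more with probability at most $2e^{-2s^2/N}$.
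\item \emph{The pairing model}~\cite{BBK72}. Take two sets of $N$ vertices, give every vertex $\Delta$
half-edges, and match the half-edges of the two sides uniformly at random. For fixed $\Delta$ and large
$N$, the resulting multigraph is simple with probability $\Omega(1)$.
\end{itemize}

\section{Properties of the Gadget}\label{sec:key}

A \emph{gadget} is a simple bipartite graph $G$ of maximum degree at most $\Delta$, with sides $V^+$ and
$V^-$, together with sets $T^+\subseteq V^+$ and $T^-\subseteq V^-$ of positive and negative
\emph{terminals}. Terminals have degree at most $\Delta-1$. Put $T=T^+\cup T^-$. Given $0<q^-<q^+<1$ and a
sign $\pi\in\{-,+\}$, let $Q^\pi$ be the product distribution on $\{0,1\}^T$ in which spin $1$ has
probability $q^{\pi}$ on $T^+$ and $q^{-\pi}$ on $T^-$.

\begin{definition}\label{def:gadget}
The tuple $(\beta,\gamma,\lambda,\Delta)$ {\bf supports nearly-independent phase-correlated spins} if
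there are $0<q^-<q^+<1$, a polynomial $K$ and a randomized algorithm as follows. Given $t\geq1$ and
$\eps\in(0,1)$, the algorithm runs in time polynomial in $t$ and $1/\eps$ and outputs a gadget $G$ with
$|T^+|=|T^-|=t$. With probability at least $3/4$, the configurations of $G$ can be assigned phases
$Y(\sigma)\in\{-,+\}$ so that, for both signs $\pi$ and all $\tau\in\{0,1\}^T$,
\begin{align}
\Pr\nolimits_G(Y=\pi)&\geq 1/K(t,1/\eps),\label{eq:balance}\\
\Pr\nolimits_G(\sigma|_T=\tau\mid Y=\pi)&=(1\pm\eps)\,Q^\pi(\tau).\label{eq:indep}
\end{align}
\end{definition}

This is \cite[Definition~6]{CGG16}, without side conditions that our reduction does not need. The
following lemma carries most of the work. It is proved in Section~\ref{sec:gadget}.

\begin{lemma}\label{lem:gadget}
If $\Delta\geq3$, $\beta\gamma<1$ and $(\beta,\gamma,\lambda)$ lies in the non-uniqueness region of
$\TreeD$, then $(\beta,\gamma,\lambda,\Delta)$ supports nearly-independent phase-correlated spins.
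\end{lemma}

We also need a way to favor one phase. Join a new vertex to $j$ terminals whose spins are
independently $1$ with probability $q$. Summing over its spin, the expected weight that it contributes is
\[
b_j(q)=\bigl(\beta(1-q)+q\bigr)^j+\lambda\bigl(1-q+\gamma q\bigr)^j .
\]
The next lemma, proved in Section~\ref{sec:sym}, says that this weight can tell the phases apart.

\begin{lemma}\label{lem:sym}
Let $\beta\gamma\neq1$, and suppose that $\beta\neq\gamma$ or $\lambda\neq1$. If $0<q^-<q^+<1$, then
$b_j(q^+)\neq b_j(q^-)$ for some $j\in\{1,2,3\}$.
\end{lemma}

\section{The Reduction}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:tech} and then deduce Theorem~\ref{thm:main}.

\subsection{Links and Field Vertices}

Assume the hypotheses of Theorem~\ref{thm:tech}. Let $L_{\pi\pi'}>0$ be the expected weight of an edge
whose endpoints are independently $1$ with probabilities $q^\pi$ and $q^{\pi'}$. That is,
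$L_{\pi\pi'}=(1-q^\pi,\,q^\pi)\,M\,(1-q^{\pi'},\,q^{\pi'})^{\mathsf T}$. Taking determinants gives
\[
L_{++}L_{--}-L_{+-}^2=(\beta\gamma-1)(q^+-q^-)^2\neq0 .
\]
Let $L$ be the larger of $L_{++}L_{--}$ and $L_{+-}^2$, and let $\alpha L$ be the smaller, so
$0<\alpha<1$.

A \emph{link} between two gadgets consists of two edges, and uses one positive and one negative
terminal of each gadget. Its edges join terminals of equal sign if $\beta\gamma<1$, and terminals of
opposite sign if $\beta\gamma>1$. In either case, the expected weight of a link under
$Q^\pi\otimes Q^{\pi'}$ is $\alpha L$ if $\pi=\pi'$, and $L$ otherwise.

A \emph{field vertex} is a new vertex joined to $j$ terminals of the same sign in one gadget, where $j$
is given by Lemma~\ref{lem:sym}. Its expected weight under $Q^\pi$ is $b_j(q^\pi)$ if the terminals are
positive, and $b_j(q^{-\pi})$ if they are negative. We fix the sign so that this weight is some $b>0$
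under $Q^+$ and $\rho b$ under $Q^-$, with $0<\rho<1$. We also fix an integer $r\geq1$ with
$\rho^r\leq\alpha$.

\subsection{Encoding Independent Sets by Phases}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $B$ be a bipartite graph with sides $V_1,V_2$, with $n$ vertices and $m\geq1$ edges. We allow
parallel edges. Let $\eps$ be the required accuracy. For a large constant integer $C$, put
\[
\eta=\frac{\eps}{100n},\qquad k=C\left\lceil\frac{(n+m)^2}{\eta}\right\rceil,\qquad t=4rk(m+1),\qquad
K=K(t,1/\eta).
\]
Both $t$ and $1/\eta$ are $O(k^2)$, and $n\leq\sqrt k$. Hence $\log(K^{2n+2}/\eta)=O(\sqrt k\log k)$
uniformly in $C$, and we can fix $C$ so that
\begin{equation}\label{eq:k}
K^{2n+2}\alpha^k\leq\eta .
\end{equation}
Draw one gadget $G$ with parameters $(t,\eta)$, and suppose that it satisfies \eqref{eq:balance} and
\eqref{eq:indep}. Write $z_\pi=\Pr_G(Y=\pi)$.

Define a multigraph $\Gamma$ on $2n+2$ nodes: the vertices of $B$, a partner $v'$ for each vertex $v$,
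and two nodes $s_1,s_2$. Join each $v$ to $v'$. For each edge $uv$ of $B$ with $u\in V_1$, add the three
edges $s_1u$, $uv$ and $vs_2$. Note that $\Gamma$ is bipartite.

To construct $\widehat B$, replace every node of $\Gamma$ by a copy of $G$ and every edge by $k$ links,
and attach $rk(m+1)$ field vertices to each of the copies at $s_1$ and $s_2$. By the choice of $t$, this
can be done without using any terminal twice. So $\widehat B$ is simple, and its maximum degree is at
most $\Delta$ because $j\leq3\leq\Delta$. It is also bipartite. Indeed, if $\beta\gamma>1$ we can put all
the sets $V^+$ on the same side, and if $\beta\gamma<1$ we can place them according to the bipartition of
$\Gamma$.

For a vector $\boldsymbol\pi=(\pi_w)$ of phases, one for each node, let $a(\boldsymbol\pi)$ be the number
of edges of $\Gamma$ whose ends agree. Let $d(\boldsymbol\pi)$ be the number of nodes among $s_1,s_2$
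with phase $-$. The ratio $Z_{\widehat B}/Z_G^{2n+2}$ is the expected weight of the links and field
vertices when the copies of $G$ carry independent Gibbs configurations. Conditioning on the phases and
applying \eqref{eq:indep} to each copy, we get
\begin{equation}\label{eq:Zhat}
Z_{\widehat B}=(1\pm\eta)^{2n+2}\,Z_G^{2n+2}\,L^{k(3m+n)}\,b^{2rk(m+1)}
\sum_{\boldsymbol\pi}\Bigl(\prod_w z_{\pi_w}\Bigr)\,
\alpha^{k\,a(\boldsymbol\pi)}\rho^{rk(m+1)\,d(\boldsymbol\pi)} .
\end{equation}

Suppose that $d(\boldsymbol\pi)=0$. A path $s_1uvs_2$ then has three agreeing edges if $\pi_u=\pi_v=+$,
and exactly one otherwise. So $a(\boldsymbol\pi)\geq m$, with equality if and only if
$\{v\in V(B):\pi_v=+\}$ is independent and $\pi_{v'}=-\pi_v$ for all $v$. Thus exactly $I(B)$ vectors have
$d=0$ and $a=m$. Each contributes $z_+^2(z_+z_-)^n\alpha^{km}\geq K^{-2n-2}\alpha^{km}$ to the sum in
\eqref{eq:Zhat}. All other vectors together contribute at most $\alpha^{k(m+1)}$, because
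$\rho^r\leq\alpha$ and the products $\prod_wz_{\pi_w}$ sum to $1$. By \eqref{eq:k} and $I(B)\geq1$,
\[
Z_{\widehat B}=(1\pm\eta)^{2n+3}\,\Lambda\, I(B),
\]
where $\Lambda>0$ depends only on $G$, $k$, $n$ and $m$. The error factor lies within $e^{\pm\eps/4}$.

To eliminate $\Lambda$, let $B_0$ have $n$ vertices and $m$ parallel edges, all joining the same pair.
Then $I(B_0)=3\cdot2^{n-2}$. Construct $\widehat B_0$ from the same gadget $G$. Two oracle calls with
accuracy $\eps/4$ give an estimate of $3\cdot 2^{n-2}Z_{\widehat B}/Z_{\widehat B_0}$ that is within
$e^{\pm\eps}$ of $I(B)$. After amplifying the oracle, the whole procedure succeeds with probability at
least $2/3$, which suffices.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness follows from Theorem~\ref{thm:tech} and Lemma~\ref{lem:gadget}. The reduction to \BIS\ is of a
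standard kind (compare \cite{DGGJ04,GJ07}), and we include it for completeness. Exchanging the two spins
replaces $(\beta,\gamma,\lambda)$ by $(\gamma,\beta,1/\lambda)$, so we may assume that $\beta>0$.

We first write $Z_G$, up to an explicit factor, as a weighted count of the independent sets of a
bipartite graph, where the weight of a set is the product of the \emph{activities} of its vertices. If
$\gamma=0$, use $G$ itself with activities $\lambda\beta^{-\deg v}$. If $\gamma>0$, choose $y>0$ with
$(1+2y)/(1+y)^2=\beta\gamma$, and subdivide every edge by two vertices of activity $y$. The resulting path
has interaction matrix
\[
M'=\begin{pmatrix}1+2y&1+y\\1+y&1\end{pmatrix},\qquad\text{and}\qquad
M_{ij}=\frac{c^{1-i-j}}{1+y}\,M'_{ij}\quad\text{for }c=\frac{\beta(1+y)}{1+2y}.
\]
So it suffices to give the original vertices the activities $\lambda c^{-\deg v}$.

The activities come from a fixed finite set. Choose a constant $a$ such that $2^a-1$ exceeds all of
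them. Replace each of the $n'$ vertices by $a$ unweighted twins, and each edge by a complete bipartite
graph. This simulates activity $2^a-1$. Let $i$ be least with $2^i\geq8n'/\eps$. Joining all twins of a
vertex to the center of a new star with $i$ leaves divides the activity of that vertex by $1+2^{-i}$, and
contributes an overall factor $2^i+1$. With $O(2^i)$ stars per vertex, we can bring every activity
within $e^{\pm\eps/(4n')}$ of its target. This gives a \BIS\ instance of polynomial size whose value,
divided by an explicit factor, is within $e^{\pm\eps/4}$ of $Z_G$.
\end{proof}

\section{Symmetry Breaking}\label{sec:sym}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
If $\lambda=1$, then $b_1$ is an affine function with slope $\gamma-\beta\neq0$, and we take $j=1$.

Let $\lambda\neq1$. The number $b_j(q)$ is the $j$th moment of the measure $\nu_q$ that puts mass $1$ at
$\beta+(1-\beta)q$ and mass $\lambda$ at $1+(\gamma-1)q$. If the lemma fails, then the moments of
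$\nu_{q^+}-\nu_{q^-}$ of orders $0,1,2,3$ all vanish. This signed measure is supported on at most four
points, so it is zero by the Vandermonde determinant. Since $\lambda\neq1$, the measure $\nu_q$ determines
the position of each of its two masses. Hence both positions are the same for $q^+$ and $q^-$. This forces
$\beta=\gamma=1$, contrary to $\beta\gamma\neq1$.
\end{proof}

\section{Gadgets for Antiferromagnetic Systems}\label{sec:gadget}

In this section we prove Lemma~\ref{lem:gadget}, and we assume its hypotheses throughout. Exchanging the
two spins preserves non-uniqueness. It also preserves Definition~\ref{def:gadget}, once we replace
$q^\pi$ by $1-q^{-\pi}$ and $Y$ by $-Y$. So we may assume that $\beta>0$.

\subsection{The Tree Recursion}

The material in this subsection is classical. On $[0,\infty]$ define
\[
h(x)=\frac{1+\gamma x}{\beta+x},\qquad f(x)=\lambda h(x)^{\Delta-1},\qquad g=f\circ f .
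\]
Since $\beta\gamma<1$, we have $h'<0$, $f'<0$ and $g'>0$ on $(0,\infty)$. The range $J=[g(0),g(\infty)]$ of
$g$ is a compact subinterval of $(0,\infty)$. The iterates $g^i(0)$ increase to the least fixed point $x^-$
of $g$, and the iterates $g^i(\infty)$ decrease to the greatest fixed point $x^+$.

Consider a $(\Delta-1)$-ary tree of depth $\ell$ with arbitrary fixed spins at its leaves. The
\emph{odds} of a vertex are the probability of spin $1$ divided by that of spin $0$, computed in the
subtree below it. A vertex whose children have odds $x_1,\dots,x_{\Delta-1}$ has odds
$\lambda\prod_ih(x_i)$. By monotonicity, the odds of the root lie in
\begin{equation}\label{eq:interval}
\bigl[\,g^{\lfloor\ell/2\rfloor}(0),\ g^{\lfloor\ell/2\rfloor}(\infty)\,\bigr].
\end{equation}
If $x^-=x^+$, the influence of a distant boundary on any finite subtree of $\TreeD$ would vanish, and the
Gibbs measure would be unique. So $x^-<x^+$. This is our only use of non-uniqueness.

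\begin{lemma}\label{lem:tree}
We have $f(x^\pi)=x^{-\pi}$ and $g'(x^\pi)<1$ for both signs $\pi$. There is $x^*\in(x^-,x^+)$ such that
$g(x)-x$ has signs $+,-,+,-$ on the four open intervals into which $x^-,x^*,x^+$ divide $(0,\infty)$.
\end{lemma}

\begin{proof}
The map $f$ is a decreasing involution of the set of fixed points of $g$. So it exchanges $x^-$ and
$x^+$, and has a fixed point $x^*$ between them. By Rolle's theorem, $g'=1$ at some $r_1\in(x^-,x^*)$ and
some $r_2\in(x^*,x^+)$.

As is usual for maps of an interval~\cite{Sin78}, we use the Schwarzian derivative
$Su=u'''/u'-\frac32(u''/u')^2$. It satisfies $S(u\circ v)=(Su\circ v)(v')^2+Sv$. It vanishes for the
M\"obius map $h$, and equals $(1-d^2)/(2x^2)<0$ for $\lambda x^d$ with $d=\Delta-1\geq2$. Hence $Sg<0$. Since
$\bigl((g')^{-1/2}\bigr)''=-\frac12(g')^{-1/2}Sg$, the function $(g')^{-1/2}$ is strictly convex. Therefore
$g'>1$ on $(r_1,r_2)$ and $g'<1$ outside $[r_1,r_2]$, and the lemma follows.
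\end{proof}

Since $g'(x^\pi)<1$, the endpoints of \eqref{eq:interval} converge geometrically. So there is a constant
$\theta\in(0,1)$ such that, for all $\ell\geq2$ and all spins at the leaves,
\begin{equation}\label{eq:odds}
\text{the odds of the root lie in $J$, within $O(\theta^\ell)$ of the interval $[x^-,x^+]$.}
\end{equation}
Now join two roots with odds $x$ and $y$ by an edge. The normalizing factor of their joint distribution,
and the probability that the first root has spin $1$, are
\[
W(x,y)=\beta+x+y+\gamma xy\qquad\text{and}\qquad P(x,y)=\frac{x(1+\gamma y)}{W(x,y)} .
\]
As $P/(1-P)=x\,h(y)$, we have $\partial_xP>0$ and $\partial_yP<0$. Put $p^\pi=P(x^\pi,x^{-\pi})$. Then $p^-$
and $p^+$ are the minimum and the maximum of $P$ on $[x^-,x^+]^2$.

\subsection{Upper and Lower Bounds on the Partition Function}

Let $G$ be a $\Delta$-regular bipartite multigraph with sides $V^+$ and $V^-$ of size $N$. Let $Z_j$ be
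the total weight of the configurations with exactly $j$ ones in $V^+$. Summing over its spin, a vertex of
$V^-$ with $i$ edges to vertices of spin $1$ contributes $s_i=\beta^{\Delta-i}+\lambda\gamma^i>0$, where
$0^0=1$. Let
\[
\phi(x)=\sum_{i=0}^\Delta\binom\Delta i s_ix^i=(\beta+x)^\Delta+\lambda(1+\gamma x)^\Delta .
\]
With $H(p)=-p\log p-(1-p)\log(1-p)$, define for $p\in[0,1]$
\[
\Psi(p)=p\log\lambda-(\Delta-1)H(p)+\inf_{x>0}\bigl(\log\phi(x)-\Delta p\log x\bigr).
\]
This one function governs both of our bounds.

\begin{lemma}\label{lem:upper}
In the pairing model, $\E[Z_j]\leq(\Delta N+1)\,e^{N\Psi(j/N)}$ for $0\leq j\leq N$.
\end{lemma}

\begin{proof}
Fix spins on $V^+$ with $j=pN$ ones. The half-edges of $V^-$ then see a uniformly random binary string
with $\Delta j$ ones, so
\[
\E[Z_j]=\lambda^j\binom Nj\binom{\Delta N}{\Delta j}^{-1}[x^{\Delta j}]\,\phi(x)^N .
\]
The coefficient is at most $\phi(x)^Nx^{-\Delta j}$ for every $x>0$. Also $\binom Nj\leq e^{NH(p)}$ and
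$\binom{\Delta N}{\Delta j}\geq e^{\Delta NH(p)}/(\Delta N+1)$.
\end{proof}

\begin{lemma}[cf.~\cite{Ruo12,SV17}]\label{lem:lower}
For every $G$, every $p\in(0,1)$ and every $z>0$, we have $\sum_jZ_j\,z^{j-pN}\geq e^{N\Psi(p)}$.
\end{lemma}

\begin{proof}
Define the \emph{capacity} of $F\colon\{0,1\}^S\to(0,\infty)$ by
\[
\capa F=\inf_{x\in(0,\infty)^S}\ \sum_\xi F(\xi)\prod_{i\in S}x_i^{\xi_i-p}.
\]
In one variable, differentiation gives
\begin{equation}\label{eq:onevar}
\inf_{x>0}\,(a_0+a_1x)\,x^{-p}=e^{H(p)}a_0^{1-p}a_1^p\qquad(a_0,a_1>0).
\end{equation}
Suppose that $F$ is log-supermodular, and identify two of its variables:
$F'(\xi_1,\xi_3,\dots)=F(\xi_1,\xi_1,\xi_3,\dots)$. Then $F'$ is log-supermodular, and we claim that
\begin{equation}\label{eq:merge}
\capa F'\geq e^{-H(p)}\capa F .
\end{equation}
Fix $x_3,x_4,\ldots>0$ and let $A_{ij}=\sum_{\xi_3,\xi_4,\dots}F(i,j,\xi_3,\dots)\prod_{l\geq3}x_l^{\xi_l-p}$.
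Unary factors preserve log-supermodularity, so the FKG inequality gives $A_{01}A_{10}\leq A_{00}A_{11}$.
Hence
\[
\sum_{i,j}A_{ij}x_1^ix_2^j\leq(A_{00}+A_{10}x_1)\Bigl(1+\frac{A_{11}}{A_{10}}x_2\Bigr).
\]
Multiply by $(x_1x_2)^{-p}$ and minimize over $x_1$ and $x_2$. By \eqref{eq:onevar},
\[
\capa F\leq e^{2H(p)}A_{00}^{1-p}A_{11}^p=e^{H(p)}\inf_{x>0}\,(A_{00}+A_{11}x)\,x^{-p}.
\]
Taking the infimum over $x_3,x_4,\dots$ proves \eqref{eq:merge}.

Now take one variable for each edge of $G$, and let $F(\xi)=\prod_{v\in V^-}s_{i(v)}$ with
$i(v)=\sum_{e\ni v}\xi_e$. The sequence $(s_i)$ is a sum of two geometric sequences, hence log-convex, so
$F$ is log-supermodular. Its capacity factorizes over $V^-$. In each factor we minimize a symmetric convex
function of the $\log x_e$, so we may take all $x_e$ equal. Thus
$\capa F=\bigl(\inf_x\phi(x)x^{-\Delta p}\bigr)^N$.

For each $u\in V^+$, identify the variables of the $\Delta$ edges at $u$. This takes $(\Delta-1)N$ steps,
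and yields a function $F^*$ on $\{0,1\}^{V^+}$ with $Z_j=\lambda^j\sum_{|\xi|=j}F^*(\xi)$. Setting every
$x_u=\lambda z$ and using \eqref{eq:merge}, we obtain
\[
\lambda^{-pN}\sum_jZ_j\,z^{j-pN}\geq\capa F^*\geq e^{-(\Delta-1)NH(p)}\capa F .\qedhere
\]
\end{proof}

\subsection{The Two Phases}

\begin{lemma}\label{lem:psi}
We have $\Psi(p^+)=\Psi(p^-)=:\Psi^*$. There is a constant $c_0>0$ such that
$\Psi(p)\leq\Psi^*-c_0\min_\pi(p-p^\pi)^2$ for all $p\in[0,1]$.
\end{lemma}

\begin{proof}
The infimum in the definition of $\Psi$ is finite, concave and upper semicontinuous in $p\in[0,1]$, so
$\Psi$ is continuous. All $\Delta+1$ coefficients of $\phi$ are positive. Hence, for $0<p<1$, the infimum is
attained at the unique $x$ with $p=x\phi'(x)/(\Delta\phi(x))$, and $x\mapsto p$ is an increasing
diffeomorphism from $(0,\infty)$ to $(0,1)$. Put $y=f(x)$. Then
\[
\phi(x)=(\beta+x)^{\Delta-1}W(x,y)\qquad\text{and}\qquad\phi'(x)=\Delta(\beta+x)^{\Delta-1}(1+\gamma y).
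\]
So $p=P(x,y)$, and $x^\pi$ corresponds to $p^\pi$. Since $p/(1-p)=x\,h(y)$,
\[
\Psi'(p)=\log\lambda+(\Delta-1)\log\frac p{1-p}-\Delta\log x=\log\frac{g(x)}x .
\]
By Lemma~\ref{lem:tree}, the only local maxima of $\Psi$ on $[0,1]$ are $p^-$ and $p^+$, and $\Psi''<0$ at
both. Finally, $1-p=(\beta+y)/W(x,y)$, so
\[
\Psi(p)-p\Psi'(p)=(\Delta-1)\log(1-p)+\log\phi(x)
=\log\frac{(\beta+x)^{\Delta-1}(\beta+y)^{\Delta-1}}{W(x,y)^{\Delta-2}} .
\]
This is symmetric in $x$ and $y$, which gives $\Psi(p^+)=\Psi(p^-)$. The quadratic bound follows by
compactness.
\end{proof}

Write $\mu$ for the Gibbs distribution of $G$, and $\mu[\,\cdot\,]$ for expectation under it. Let
$\chi(\sigma)$ be the fraction of the vertices of $V^+$ with spin $1$, and let
$S^\pi=\{\sigma:|\chi(\sigma)-p^\pi|\leq N^{-1/4}\}$.

\begin{lemma}\label{lem:phases}
With probability $1-o(1)$ in the pairing model, $\mu(S^+\cup S^-)\geq1-e^{-\Omega(\sqrt N)}$ and
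$\mu(S^\pi)=\Omega(N^{-4})$ for both signs $\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper} and Markov's inequality, with probability $1-O(1/N)$ we have
$Z_j\leq N^3e^{N\Psi(j/N)}$ for all $j$. Together with Lemma~\ref{lem:lower} for $z=1$, this gives
$e^{N\Psi^*}\leq Z_G\leq2N^4e^{N\Psi^*}$. By Lemma~\ref{lem:psi}, the configurations outside $S^+\cup S^-$
have probability at most $2N^4e^{-c_0\sqrt N}$.

Next apply Lemma~\ref{lem:lower} with $p=p^\pi$ and $z=\exp(\pi N^{-3/4})$, reading the sign $\pi$ as $\pm1$.
Dividing by $Z_G$,
\[
\mu\Bigl[\exp\bigl(\pi N^{1/4}(\chi-p^\pi)\bigr)\Bigr]\geq\frac1{2N^4}.
\]
The integrand is at most $e$ on $S^\pi$, at most $e^{-\Omega(N^{1/4})}$ on $S^{-\pi}$, and at most
$e^{N^{1/4}}$ elsewhere. So the left-hand side is at most $e\,\mu(S^\pi)+o(N^{-4})$.
\end{proof}

\subsection{Creating the Terminals}

From now on, $G$ is drawn from the pairing model conditioned on being simple. Events of probability
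$1-o(1)$ keep this property under the conditioning. Let $\ell=\lfloor\frac1{20}\log_\Delta N\rfloor$, and fix
a rational $c\in(0,1/5]$ with $\theta^\ell=O(N^{-c})$.

Write an edge as $e=u_ev_e$ with $u_e\in V^+$. Its \emph{ball} $\calB_e$ is the set of vertices at
distance at most $\ell$ from $\{u_e,v_e\}$. The \emph{interior} of the ball consists of the vertices at
distance less than $\ell$. Each ball meets the balls of $O(\Delta^{2\ell})=O(N^{1/10})$ other edges. Let
$\calE$ be the set of edges whose balls induce trees.

For $e\in\calE$, deleting $e$ splits $\calB_e$ into two $(\Delta-1)$-ary trees of depth $\ell$. Let
$x_e=x_e(\sigma)$ and $y_e=y_e(\sigma)$ be the odds of their roots $u_e$ and $v_e$ when the leaves are fixed
according to $\sigma$. We measure the distance of this pair from its ideal value in phase $\pi$ by
\[
D_e^\pi(\sigma)=|x_e-x^\pi|+|y_e-x^{-\pi}| .
\]
By \eqref{eq:odds}, $x_e$ and $y_e$ lie in $J$, so $D_e^\pi=O(1)$.

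\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, we have $|\calE|\geq\Delta N-\sqrt N$, and there are sets $A^\pi\subseteq S^\pi$
with $\mu(A^+\cup A^-)\geq1-e^{-N^{1/3}}$ and $\mu(A^\pi)=\Omega(N^{-4})$ such that
\[
\frac1{|\calE|}\sum_{e\in\calE}D_e^\pi(\sigma)=O(N^{-c})\qquad\text{for all }\sigma\in A^\pi .
\]
\end{lemma}

\begin{proof}
If $e\notin\calE$, then $\calB_e$ contains a cycle of length at most $2\ell+2$. In the pairing model, the
expected number of cycles of length $i\leq2\ell+2$ is at most
$\bigl(N\Delta(\Delta-1)\bigr)^i/(\Delta N-i)^i\leq\Delta^i$. Each cycle lies in the balls of $O(\Delta^\ell)$
edges. So the expected number of edges outside $\calE$ is $O(\Delta^{3\ell})=o(\sqrt N)$. We may therefore
fix a graph $G$ that satisfies $|\calE|\geq\Delta N-\sqrt N$ and the conclusion of Lemma~\ref{lem:phases}.

Partition $\calE$ greedily into $O(N^{1/10})$ classes so that the balls within each class are disjoint.
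Take one class, and condition on the spins outside the interiors of its balls. The spins $\sigma(u_e)$ of
this class are then independent, with means $P(x_e,y_e)$. By Hoeffding's inequality, the sum of
$\sigma(u_e)-P(x_e,y_e)$ over the class has absolute value at most $N^{2/3}$, except with probability
$2e^{-2N^{1/3}}$. Let $A^\pi$ be the set of $\sigma\in S^\pi$ for which this bound holds in every class. The
claims about $\mu$ follow from Lemma~\ref{lem:phases} and a union bound.

Let $\sigma\in A^\pi$. The average of $\sigma(u_e)$ over all edges is $\chi(\sigma)$, so
\begin{equation}\label{eq:average}
\frac1{|\calE|}\sum_{e\in\calE}P(x_e,y_e)=\chi(\sigma)+O(N^{-1/2})+O(N^{1/10-1/3})=p^\pi+O(N^{-1/5}).
\end{equation}
On the square $[x^-,x^+]^2$, both $\partial_xP$ and $-\partial_yP$ are bounded below by a positive constant.
So there is a constant $C_1$ such that, on this square,
\[
|x-x^\pi|+|y-x^{-\pi}|\leq C_1\,\pi\,\bigl(p^\pi-P(x,y)\bigr).
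\]
By \eqref{eq:odds}, the point $(x_e,y_e)\in J^2$ is within $O(N^{-c})$ of the square. Hence
\[
D_e^\pi\leq C_1\,\pi\,\bigl(p^\pi-P(x_e,y_e)\bigr)+O(N^{-c}).
\]
Average over $e\in\calE$ and use \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Put $q^\pi=x^\pi/(1+x^\pi)$. Given $t$ and $\eps$, let $N=\lceil N_0(t/\eps)^{2/c}\rceil$ for a large constant
$N_0$. Then $t/\eps\leq N^{c/2}\leq N^{1/10}$. All asymptotic estimates below are uniform in such $t$ and
$\eps$.

\emph{The construction.} Draw $G$, and suppose that it satisfies the conclusion of Lemma~\ref{lem:typical}.
Choose $e_1,\dots,e_t\in\calE$ independently and uniformly. Their balls are pairwise disjoint except with
probability $O(t^2N^{1/10}/N)=o(1)$. The gadget $\widetilde G$ is $G$ with these edges deleted. Its positive
terminals are the vertices $u_{e_i}$, and its negative terminals are the vertices $v_{e_i}$. To keep the
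running time polynomial, we make at most $N$ attempts to draw a simple graph. If these fail, or $\calE$ is
empty, or two chosen balls meet, we output an arbitrary gadget.

Let $U$ be the union of the interiors of the chosen balls. Set $Y(\sigma)=+$ if more than $N(p^++p^-)/2$
vertices of $V^+\setminus U$ have spin $1$, and $Y(\sigma)=-$ otherwise. Since $|U|=o(N)$, we have $Y=\pi$ on
$A^\pi$.

\emph{An exact formula.} Let $\widetilde Z^\pi(\tau)$ be the total weight in $\widetilde G$ of the
configurations with phase $\pi$ and terminal spins $\tau$. Fix the spins outside $U$. They determine $Y$ and
all the pairs $(x_{e_i},y_{e_i})$, and the sum over the spins in $U$ factorizes over the chosen balls. Up to
a common factor, the ball of a chosen edge $e$ contributes $W(x_e,y_e)$ in $G$, and
$x_e^{\tau(u_e)}y_e^{\tau(v_e)}$ in $\widetilde G$ with terminal spins $\tau$. Therefore
\begin{equation}\label{eq:exact}
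\frac{\widetilde Z^\pi(\tau)}{Z_G}
=\mu\Biggl[\one_{Y=\pi}\prod_{e\in\{e_1,\dots,e_t\}}\frac{x_e^{\tau(u_e)}\,y_e^{\tau(v_e)}}{W(x_e,y_e)}\Biggr].
\end{equation}
If every pair $(x_e,y_e)$ were equal to $(x^\pi,x^{-\pi})$, the product would be $\kappa^tQ^\pi(\tau)$, where
$\kappa=(1+x^+)(1+x^-)/W(x^+,x^-)$. The logarithm of each factor is Lipschitz on $J^2$, with some constant
$C_2$ in the $\ell_1$ norm. So for every $\tau$ the product is $(1\pm R^\pi)\,\kappa^tQ^\pi(\tau)$, where
\[
R^\pi(\sigma)=\exp\Bigl(C_2\sum_{i=1}^tD_{e_i}^\pi(\sigma)\Bigr)-1\geq0 .
\]

\emph{The error term.} The quantity $R^\pi$ does not depend on $\tau$, and it is defined whether or not the
balls are disjoint. Fix $\sigma\in A^\pi$ and average over the independent edges $e_1,\dots,e_t$. Since
$D_e^\pi=O(1)$, we have $e^{C_2D_e^\pi}=1+O(D_e^\pi)$, and Lemma~\ref{lem:typical} gives
\[
\E\bigl[R^\pi(\sigma)\bigr]=\bigl(1+O(N^{-c})\bigr)^t-1=O(tN^{-c})=O(\eps N^{-c/2}).
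\]
By Markov's inequality, with probability $1-o(1)$ the chosen edges satisfy
$\mu[\one_{A^\pi}R^\pi]\leq\eps N^{-c/4}\mu(A^\pi)$ for both signs $\pi$. Every other configuration of phase
$\pi$ lies outside $A^+\cup A^-$. As $R^\pi\leq e^{O(t)}$ everywhere, these configurations contribute at most
$e^{O(t)-N^{1/3}}=o(\eps N^{-4})$ to $\mu[\one_{Y=\pi}R^\pi]$. Since $\mu(Y=\pi)\geq\mu(A^\pi)=\Omega(N^{-4})$, we
conclude that $\mu[R^\pi\mid Y=\pi]\leq\eps/3$ when $N_0$ is large. Now \eqref{eq:exact} gives
\[
\widetilde Z^\pi(\tau)=(1\pm\eps/3)\,Z_G\,\kappa^t\,\mu(Y=\pi)\,Q^\pi(\tau)\qquad\text{for all $\pi$ and $\tau$.}
\]
Dividing by the sum over $\tau$ proves \eqref{eq:indep}. Comparing the two sums over $\tau$ gives
$\Pr_{\widetilde G}(Y=\pi)\geq\mu(Y=\pi)/2=\Omega(N^{-4})$, which is \eqref{eq:balance}. The total failure
probability is $o(1)$, and so it is below $1/4$ when $N_0$ is large.
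\end{proof}

\end{document}
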